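\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{The Classification Problem for Topological Speedups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how hard it is to recognize that one minimal Cantor system is a speedup of another. In general the problem is as hard as its definition allows: the speedup relation is a complete analytic quasi-order, already on minimal subshifts with countably many ergodic measures. Hence, unlike orbit equivalence and conjugacy, the relation of being speedups of each other cannot be classified by the orbits of any Polish group action. For bounded speedups of primitive substitutions, on the other hand, the problem is decidable. The same method shows that flow equivalence of minimal substitution subshifts, and so homeomorphism of one-dimensional substitution tiling spaces, is decidable.
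\end{abstract}
\maketitle

\section{Introduction}

Let $(X,T)$ be a minimal Cantor system, and let $p:X\to\Z^+$ be such that $S(x)=T^{p(x)}(x)$ is again a minimal homeomorphism. Any system conjugate to $(X,S)$ is called a \emph{speedup} of $(X,T)$, and a \emph{bounded speedup} if the jump function $p$ is bounded. This paper asks how one can tell whether a given system is a speedup, or a bounded speedup, of another.

For unrestricted speedups the measure-theoretic question has a trivial answer. Arnoux, Ornstein and Weiss \cite{AOW} proved that every aperiodic automorphism is a speedup of every ergodic one, a one-sided form of Dye's theorem \cite{Dye}. In the topological category there are invariants. Giordano, Putnam and Skau \cite{GPS} characterized orbit equivalence by the sets of invariant measures, and Ash \cite{Ash} did the same for speedups. Call two systems \emph{speedup equivalent} if each is a speedup of the other. Orbit equivalent systems are speedup equivalent, and Alvin, Ash and Ormes \cite{AAO} recorded the converse as an open problem. Melleray \cite{Mel1} found a counterexample, while Ash and Ormes \cite{AO} proved the converse for systems with finitely many ergodic measures.

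This leaves open whether speedup equivalence has a classification of its own. Orbit equivalence \cite{Mel2} and conjugacy \cite{Dai} of minimal Cantor systems are both exactly as complicated as isomorphism of countable graphs; see also \cite{Deka,GLS}. Our first main result is that speedup equivalence is strictly more complicated. We attach a minimal subshift to each countable graph so that speedups correspond to embeddings and orbit equivalences to isomorphisms (Theorem \ref{coding}). It follows that every analytic equivalence relation is Borel reducible to speedup equivalence (Theorem \ref{complete}). Our subshifts have only countably many ergodic measures, and by \cite{AO} finitely many would not do. Coding structures into dimension groups is a familiar device \cite{FTT,Mel2}. The point of the present coding is that it controls all the surjections between the groups.

Bounded jump functions behave quite differently. Boyle \cite{Boyle} showed that a bounded orbit equivalence forces flip conjugacy. In \cite{AAO} it is shown that a minimal bounded speedup of a substitution system is a substitution system, and that a nontrivial one is never conjugate to the original. Later papers treat Bratteli diagrams \cite{ADL}, Toeplitz flows \cite{AR} and linearly recurrent subshifts \cite{Bruin}. For substitutions these results do not say \emph{which} systems occur as speedups. Our second main result is an algorithm that takes two primitive substitutions and decides whether one system is a bounded speedup of the other (Theorem \ref{speeddec}).

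The main step also decides flow equivalence of substitution systems, and with it the homeomorphism problem for one-dimensional substitution tiling spaces (Theorem \ref{flowdec}). Barge and Diamond \cite{BD} gave a complete invariant for that problem, and Carlsen and Eilers \cite{CE} gave computable invariants, but to our knowledge no decision procedure was known. The closest result is the decidability of conjugacy, due to Durand and Leroy \cite{DL}, which we use as a subroutine. The idea of renormalizing a map until its radius is small and then applying the pigeonhole principle comes from \cite{Durand,BS,ST,DL}. We use it to bound the cohomology class of a time change.

We do not determine for which infinite-dimensional simplices of measures speedup equivalence agrees with orbit equivalence. We also make no attempt at efficiency; the bounds in our algorithms are enormous.

Section 2 collects facts on invariant measures and towers. Section 3 treats arbitrary speedups and Section 4 treats substitutions. These two sections are independent of each other.

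\section{Invariant Measures and Towers}

Throughout, $T$ also denotes the shift map on any subshift, and $\cong$ denotes conjugacy. We write $M(X,T)$ for the set of invariant Borel probability measures. Two functions in $C(X,\Z)$ are \emph{cohomologous} if they differ by a \emph{coboundary} $u-u\circ T$ with $u\in C(X,\Z)$. The classes $[f]$ form the ordered group $K^0(X,T)$, whose states correspond to the elements of $M(X,T)$ \cite{HPS}.

\subsection{Invariant measures}

\begin{theorem}[\cite{GPS}; \cite{Ash,AO}]\label{char}
Let $(X,T)$ and $(Y,S)$ be minimal Cantor systems.
\begin{enumerate}
\item They are orbit equivalent if and only if there is a homeomorphism $F:X\to Y$ with $F_*M(X,T)=M(Y,S)$.
\item $(Y,S)$ is a speedup of $(X,T)$ if and only if there is a homeomorphism $F:X\to Y$ with $F_*M(X,T)\subset M(Y,S)$.
\end{enumerate}
\end{theorem}

The next lemma is a standard one, going back to Glasner and Weiss \cite{GW}.

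\begin{lemma}\label{subdivide}
Let $(X,T)$ be a minimal Cantor system, $U\subset X$ clopen and $g\in C(X,\Z)$. Suppose $0<\int g\,d\mu<\mu(U)$ for all $\mu\in M(X,T)$. Then there is a clopen set $V\subset U$ with $\mu(V)=\int g\,d\mu$ for all $\mu\in M(X,T)$.
\end{lemma}
\begin{proof}
By compactness of $M(X,T)$, all sufficiently long ergodic sums of $g$ and of $1_U-g$ are positive. Take a Kakutani--Rokhlin partition with columns at least that tall, such that $g$ and $1_U$ are constant on floors. In each column choose as many floors inside $U$ as the sum of $g$ along the column. Let $V$ be their union.
\end{proof}

\subsection{Towers and flow equivalence}

Let $f\in C(X,\Z)$ be nonnegative and not identically zero. The \emph{tower} $X^f$ is the space $\{(x,i):0\le i<f(x)\}$ with the following map. It sends $(x,i)$ to $(x,i+1)$ if $i+1<f(x)$, and otherwise to $(T^kx,0)$, where $k\geq1$ is least with $f(T^kx)>0$.

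Two minimal Cantor systems are \emph{flow equivalent} if their first return maps to some nonempty clopen sets are conjugate. Their suspension spaces are homeomorphic if and only if one system is flow equivalent to the other or to its inverse \cite{PS,AM}.

\begin{lemma}\label{tower}
Let $(X,T)$ be a minimal Cantor system.
\begin{enumerate}
\item Let $U$ be a nonempty clopen set with return time $r$. Every $h\in C(X,\Z)$ is cohomologous to the function $h_U$ that vanishes off $U$ and equals $\sum_{0\le i<r(x)}h(T^ix)$ at $x\in U$.
\item If $f,f'\ge0$ are cohomologous and nonzero, then $X^f\cong X^{f'}$.
\item A minimal Cantor system is flow equivalent to $(X,T)$ if and only if it is conjugate to some $X^f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $u=0$ on $U$ and $u(T^ix)=\sum_{i\le j<r(x)}h(T^jx)$ for $x\in U$ and $0<i<r(x)$. Then $h-h_U=u-u\circ T$.

For (2), view $X^f$ as the quotient of $X\times\Z$ by $(x,i+f(x))\sim(Tx,i)$, with the map $(x,i)\mapsto(x,i+1)$. If $f'=f+u-u\circ T$, then $(x,i)\mapsto(x,i+u(x))$ induces a conjugacy.

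For (3), the first return map of $X^f$ to its base is that of $T$ to $\{f>0\}$. Conversely, suppose the return map of $T$ to $U$ is conjugate to a return map of $(Y,S)$. Transport the return time of the latter to $U$ and extend it by zero. This gives $f$ with $Y\cong X^f$.
\end{proof}

\section{Speedup Equivalence}

\subsection{Background on Borel reducibility}

Let $P$ and $P'$ be binary relations on standard Borel spaces. Then $P$ is \emph{Borel reducible} to $P'$ if there is a Borel map $\phi$ such that $xPy$ holds exactly when $\phi(x)P'\phi(y)$. An analytic quasi-order is \emph{complete} if every analytic quasi-order is Borel reducible to it. Complete analytic equivalence relations are defined in the same way. This is much stronger than being complete analytic as a set of pairs.

A \emph{graph} will be a symmetric set $\Gamma\subset\N\times\N$ disjoint from the diagonal. An \emph{embedding} of $\Gamma$ in $\Gamma'$ is an injection $a:\N\to\N$ with $(a\times a)^{-1}\Gamma'=\Gamma$.

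\begin{theorem}[Louveau and Rosendal \cite{LR}]\label{LRthm}
Embeddability of graphs is a complete analytic quasi-order, and mutual embeddability is a complete analytic equivalence relation.
\end{theorem}

Let $\mathcal M$ be the standard Borel space of infinite minimal subshifts of $\{1,2,3\}^{\Z}$. The speedup relation is analytic on $\mathcal M$, and likewise on the space of minimal homeomorphisms of a Cantor set. To see this, code the map $F$ in Theorem \ref{char} by an isomorphism of the countable algebras of clopen sets. The condition $F_*M(X,T)\subset M(Y,S)$ says that for each clopen $V\subset Y$ the $T$-averages of $(1_V-1_V\circ S)\circ F$ tend uniformly to zero. This is a Borel condition on the code.

\subsection{Subshifts with a prescribed dimension group}

Let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification, and put $\Omega=\overline\N\times\overline\N$. Write $C(\Omega,\Q)$ for the locally constant rational-valued functions, and $P(\Omega)$ for the probability measures on $\Omega$. Fix a countable group $H$ of locally constant real functions on $\Omega$ that contains $C(\Omega,\Q)$. We need a Borel version of the realization theorem of \cite{HPS} that produces subshifts.

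\begin{lemma}\label{realize}
There is a Borel map $G\mapsto X_G\in\mathcal M$, defined on the groups $G$ with $C(\Omega,\Q)\subset G\subset H$, with the following property. There is an affine homeomorphism $\kappa\mapsto\mu_\kappa$ from $P(\Omega)$ onto $M(X_G,T)$ such that, writing $\mu_z=\mu_{\delta_z}$ and $\hat f(z)=\int f\,d\mu_z$,
$$\{\hat f:f\in C(X_G,\Z)\}=G.$$
\end{lemma}
\begin{proof}
Call $g\in G$ positive if $g(z)>0$ for all $z$. Since $G$ is dense in $C(\Omega,\R)$, it is a simple noncyclic dimension group with state space $P(\Omega)$ \cite{EHS}. Thus there are finite column vectors $d^k$ of positive elements, and matrices $D_k$ of positive integers with $d^k=D_kd^{k+1}$, such that every $g\in G$ is an integer combination of the entries of some $d^k$. Moreover, if we multiply the row of coefficients by $D_k,D_{k+1},\dots$ in turn, it eventually vanishes when $g=0$, and its least entry tends to infinity when $g$ is positive.

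Let $g_0,g_1,\dots$ be the positive elements of $G$, in the order given by a fixed enumeration of $H$. Let $e^0$ consist of three fixed, linearly independent, positive elements of $C(\Omega,\Q)$ with sum $1$. We construct alphabets $A_n=\{1,\dots,s_n\}$ with $s_n\ge3$, vectors $e^n$ of positive elements of $G$ indexed by $A_n$, and maps $\omega_n$ from $A_{n+1}$ to words over $A_n$. If $M_n(a,b)$ is the number of times $a$ occurs in $\omega_n(b)$, we require:
\begin{enumerate}
\item[(a)] $e^n=M_ne^{n+1}$;
\item[(b)] every integer row $v$ with $ve^n=0$ satisfies $vM_n=0$;
\item[(c)] $g_n$ is a nonnegative integer combination of the entries of $e^{n+1}$;
\item[(d)] the words $\omega_n(b)$ are distinct; each contains every letter, begins with $1$, ends with $s_n$, and does not contain the two-letter word $s_n1$.
\end{enumerate}

Suppose $e^n$ is given, and choose an integer $t$ with $te^n_1-g_n$ positive. The integer relations among the entries of $e^n$ form a finitely generated group. Hence for large $k$ we can write $e^n=Md^k$ and $g_n=jd^k$, where $M$ satisfies (b), all entries of $M$ exceed $2t+1$, and $0\le j_b\le tM(1,b)$ for each index $b$. Whenever two indices have the same column of $M$ and the same entry of $j$, merge them and add the corresponding entries of $d^k$. Let $e^{n+1}$ be the resulting vector. It has at least three entries because its span contains the entries of $e^0$, and (a), (b), (c) hold.

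At most $tm_1+1$ indices now share a given column $(m_1,\dots,m_s)$. Consider the words $1u3^{m_3}\cdots s^{m_s}$, where $u$ is an arrangement of $m_1-1$ ones and $m_2$ twos. There are at least $\binom{m_1+1}{2}\geq tm_1+1$ of them, so we can satisfy (d).

The data for one step range over a fixed countable set, and we always choose the first that work. Each choice is determined by whether finitely many elements of $H$ lie in $G$.

Call $\omega_0\cdots\omega_{n-1}(a)$, for $a\in A_n$, a word of level $n$. Let $X_G$ be the set of sequences all of whose subwords occur in such words. It is a Borel function of $G$, and it is minimal by (d). Also by (d), each point decomposes uniquely and locally into words of level $n$: one cuts at the occurrences of $s_01$, decodes, and repeats. This gives nested Kakutani--Rokhlin partitions with incidence matrices $M_n$. All words of level $n+1$ have the same first word of level $n$ and the same last one. So the bases shrink to a point and the partitions generate the topology.

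By \cite{HPS}, $K^0(X_G,T)$ is the direct limit defined by the matrices $M_n$. By (a), (b) and (c), sending the base of column $a$ at level $n$ to $e^n_a$ defines a unital order isomorphism onto $G$. The lemma follows by identifying states with invariant measures.
\end{proof}

\subsection{Coding graphs}

Let $\alpha_0=1$, and let $\alpha_1,\dots,\alpha_5$ be real numbers algebraically independent over $\Q$. For a graph $\Gamma$, define six groups of locally constant functions on $\Omega$:
\begin{itemize}
\item $L_0=C(\Omega,\Q)$ and $L_1=C(\Omega,\Z)$;
\item $L_2$ and $L_3$ consist of the functions in $L_1$ that depend only on the first, respectively the second, coordinate;
\item $L_4$ consists of the integer functions with finite support contained in $\Delta=\{(i,i):i\in\N\}$;
\item $L_5$ consists of the integer functions with finite support contained in $\Gamma$.
\end{itemize}
Put
$$G_\Gamma=\alpha_0L_0\oplus\alpha_1L_1\oplus\dots\oplus\alpha_5L_5 .$$
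We apply Lemma \ref{realize} with $H=\bigoplus_k\alpha_kC(\Omega,\Q)$ and write $X_\Gamma$ for $X_{G_\Gamma}$. The map $\Gamma\mapsto X_\Gamma$ is Borel. The ergodic measures of $X_\Gamma$ are the $\mu_z$, so they form a copy of the countable compact space $\Omega$. Objects attached to a second graph $\Gamma'$ will carry primes.

\begin{proposition}\label{rigid}
Let $F:X_\Gamma\to X_{\Gamma'}$ be a homeomorphism that carries invariant measures to invariant measures. Then there is an embedding $a$ of $\Gamma$ in $\Gamma'$ such that $F_*\mu_{(x,y)}=\mu'_{(a(x),a(y))}$ for all $(x,y)\in\Omega$, where $a(\infty)=\infty$.
\end{proposition}
\begin{proof}
Write $F_*\mu_z=\mu'_{\kappa_z}$, and define a real linear operator by $\Phi g(z)=\int g\,d\kappa_z$. For $f\in C(X_{\Gamma'},\Z)$ we have $\Phi\hat f=\widehat{f\circ F}$. Since $F$ is a homeomorphism, $\Phi(G_{\Gamma'})=G_\Gamma$.

Let $g\in C(\Omega,\Z)$. Both $g$ and $\alpha_1g$ belong to $G_{\Gamma'}$. Write $\Phi g=\sum_k\alpha_kh_k$ with $h_k\in L_k$. Then $\sum_k\alpha_1\alpha_kh_k=\Phi(\alpha_1g)$ lies in $G_\Gamma$. Algebraic independence forces $h_k=0$ for $k\ge1$, and then $h_0\in L_1$. So $\Phi g$ is continuous and integer valued.

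Applied to indicator functions, this shows that $\kappa_z$ gives each clopen set measure $0$ or $1$. Hence $\kappa_z=\delta_{\iota(z)}$ for a continuous map $\iota:\Omega\to\Omega$, and $\Phi g=g\circ\iota$. The $\alpha_k$ are linearly independent over $\Q$, so $\Phi(G_{\Gamma'})=G_\Gamma$ now gives
$$\{g\circ\iota:g\in L'_k\}=L_k\qquad(0\le k\le5).$$

The case $k=1$ shows that $\iota$ is injective. The cases $k=2,3$ show that $\iota(x,y)=(a(x),b(y))$ for continuous injections $a,b:\overline\N\to\overline\N$. Such maps fix $\infty$. Taking unions of supports in the cases $k=4,5$ gives $\iota^{-1}\Delta=\Delta$ and $\iota^{-1}\Gamma'=\Gamma$. The first identity says that $a=b$, and the second that $a$ is an embedding.
\end{proof}

The converse is a back-and-forth argument of the kind used in \cite{Ash,Mel1}.

\begin{proposition}\label{flexible}
Let $a$ be an embedding of $\Gamma$ in $\Gamma'$. Put $a(\infty)=\infty$ and $\iota=a\times a$. Then there is a homeomorphism $F:X_\Gamma\to X_{\Gamma'}$ with $F_*\mu_\kappa=\mu'_{\iota_*\kappa}$ for all $\kappa\in P(\Omega)$.
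\end{proposition}
\begin{proof}
The map $\iota$ is a homeomorphism onto a closed subset of $\Omega$, and $g\mapsto g\circ\iota$ maps each $L_k'$ onto $L_k$. So it maps $G_{\Gamma'}$ onto $G_\Gamma$. For a clopen set $U$ write $\hat U$ for $\widehat{1_U}$. By minimality $\hat U$ is positive when $U$ is nonempty. Say that nonempty clopen sets $U\subset X_\Gamma$ and $V\subset X_{\Gamma'}$ \emph{match} if $\hat U=\hat V\circ\iota$. The two whole spaces match.

Suppose $U$ and $V$ match. If $V_1$ is a nonempty proper clopen subset of $V$, then $\hat V_1\circ\iota$ lies in $G_\Gamma$ and is strictly between $0$ and $\hat U$. Lemma \ref{subdivide} gives $U_1\subset U$ that matches $V_1$.

Now let $U_1$ be a nonempty proper clopen subset of $U$. Choose $g\in G_{\Gamma'}$ with $g\circ\iota=\hat U_1$. The set $O=\{z:0<g(z)<\hat V(z)\}$ is clopen and contains $\iota(\Omega)$. After adding to $g$ a suitable element of $C(\Omega,\Q)$ that vanishes on $O$, we have $0<g<\hat V$ everywhere, and still $g\circ\iota=\hat U_1$. Lemma \ref{subdivide} gives $V_1\subset V$ that matches $U_1$.

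In both cases $U\setminus U_1$ and $V\setminus V_1$ match as well. Alternating the two steps, we obtain an isomorphism between the algebras of clopen sets under which corresponding nonempty sets match. It is induced by a homeomorphism $F$ with $F_*\mu_z=\mu'_{\iota(z)}$ for all $z$. Integrating over $z$ finishes the proof.
\end{proof}

Propositions \ref{rigid} and \ref{flexible}, together with Theorem \ref{char}, give the following. For the second statement, note that $\iota_*$ maps onto $P(\Omega)$ exactly when $a$ is surjective.

\begin{theorem}\label{coding}
For all graphs $\Gamma$ and $\Gamma'$:
\begin{enumerate}
\item $X_{\Gamma'}$ is a speedup of $X_\Gamma$ if and only if $\Gamma$ embeds in $\Gamma'$;
\item $X_{\Gamma'}$ is orbit equivalent to $X_\Gamma$ if and only if $\Gamma$ is isomorphic to $\Gamma'$.
\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{LRthm}, we obtain the main theorem of the section.

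\begin{theorem}\label{complete}
The speedup relation on minimal Cantor systems is a complete analytic quasi-order, and speedup equivalence is a complete analytic equivalence relation. Both statements already hold on a Borel family of minimal subshifts on three symbols, each with countably many ergodic measures.
\end{theorem}

\begin{corollary}
Speedup equivalence is not Borel, and it is not Borel reducible to the orbit relation of any Borel action of a Polish group. In particular it is not Borel reducible to orbit equivalence or to conjugacy of minimal Cantor systems.
\end{corollary}
\begin{proof}
There are analytic equivalence relations that are not Borel. Eventual equality of sequences of reals is not Borel reducible to any such orbit relation \cite{KL}. Finally, orbit equivalence and conjugacy are Borel reducible to isomorphism of graphs \cite{Mel2,Dai}, which is such an orbit relation.
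\end{proof}

\begin{corollary}
Isomorphism of connected graphs is Borel reducible to orbit equivalence within a single speedup equivalence class.
\end{corollary}
\begin{proof}
Send a connected graph to its disjoint union with the Rado graph. These unions all embed in one another, and two of them are isomorphic exactly when the original graphs are. Apply Theorem \ref{coding}.
\end{proof}

\begin{remark}
Unbounded jumps are essential here. A composition of bounded speedups is a bounded speedup, and a nontrivial bounded speedup of an infinite minimal subshift is not conjugate to it \cite{AAO}. So infinite minimal subshifts that are bounded speedups of each other are conjugate.
\end{remark}

\section{Substitution Subshifts}

\subsection{Background on substitutions}

All substitutions given as input are primitive and \emph{aperiodic}, meaning that the subshift they generate is infinite. Let $\sigma$ be such a substitution on an alphabet $A$, with Perron eigenvalue $\lambda_\sigma$. Its subshift $X_\sigma$ is minimal and has a unique invariant measure $\mu$, and its language is computable \cite{Que}.

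By the recognizability theorem of Moss\'e \cite{Mos} (see also \cite{BSTY}), each set $\sigma^nX_\sigma$ is clopen, and $\sigma^n$ conjugates $T$ to the first return map to this set. The return time of $\sigma^nx$ is $|\sigma^n(x_0)|$. Letter frequencies form a Perron eigenvector, so Kac's formula gives $\mu(\sigma^nX_\sigma)=\lambda_\sigma^{-n}$. If $T^jx=\sigma^nx'$, we call $j$ a \emph{cut of level $n$} in $x$, and $x_0'$ the \emph{letter} of this cut.

\begin{lemma}\label{constants}
One can compute $C\geq1$ such that for all $n\ge0$:
\begin{enumerate}
\item $C^{-1}\lambda_\sigma^n\le|\sigma^n(a)|\le C\lambda_\sigma^n$ for all $a\in A$;
\item the symbols of $x$ within distance $C\lambda_\sigma^n$ of $j$ determine whether $j$ is a cut of level $n$, and if so its letter.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compare the vector of ones with a Perron eigenvector. For (2), let $L_n$ be the least radius that suffices at level $n$. Whether a given radius suffices at level $1$ is a finite check on the language, so $L_1$ can be found by search. Then $L_{n+1}\le L_n+L_1\max_a|\sigma^n(a)|$, and we sum a geometric series.
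\end{proof}

For $h\in C(X_\sigma,\Z)$ put
$$Rh(x)=\sum_{0\le i<|\sigma(x_0)|}h(T^i\sigma x),$$
and define $Eh$ by $Eh(\sigma x)=h(x)$ and $Eh=0$ off $\sigma X_\sigma$. The powers $R^n$ and $E^n$ are given by the same formulas with $\sigma^n$ in place of $\sigma$.

We have $R(u-u\circ T)=u\circ\sigma-u\circ\sigma\circ T$. Also $E(u-u\circ T)=\tilde u-\tilde u\circ T$, where $\tilde u(T^i\sigma x)=u(Tx)$ for $0<i\le|\sigma(x_0)|$. Moreover $REh=h$, and $ERh$ is cohomologous to $h$ by Lemma \ref{tower}. Hence $R$ and $E$ induce mutually inverse automorphisms of $K^0(X_\sigma,T)$, and $\int Rh\,d\mu=\lambda_\sigma\int h\,d\mu$. For nonzero $f\geq0$, the towers over $X_\sigma$ defined by $f$, $Ef$ and $Rf$ are conjugate.

\begin{theorem}[Durand and Leroy \cite{DL}]\label{DLthm}
It is decidable whether two primitive substitutions generate conjugate subshifts.
\end{theorem}

We say that a function has \emph{radius} at most $N$ if its value at $x$ depends only on $x[-N,N]$.

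\begin{corollary}\label{towertest}
Given $\sigma$, $\tau$ and a nonzero $f\ge0$ in $C(X_\sigma,\Z)$, it is decidable whether $(X_\sigma)^f\cong X_\tau$.
\end{corollary}
\begin{proof}
Replace $f$ by $R^kf$, which is positive for large $k$. After passing to a higher block substitution \cite{Que}, we may assume that $f$ depends only on $x_0$. Let $\zeta(a)=(a,1)\cdots(a,f(a))$. For large $k$, each word $\zeta(\sigma^k(a))$ can be split into $f(a)$ consecutive pieces, each containing all the new letters. Let $\eta(a,i)$ be the $i$th piece. Then $\eta$ is primitive and $\eta\zeta=\zeta\sigma^k$, so $X_\eta\cong(X_\sigma)^f$. Apply Theorem \ref{DLthm}.
\end{proof}

\subsection{Renormalizing a flow equivalence}

Let $\sigma$ and $\tau$ be substitutions on $A$ and $B$. Write $Z=X_\sigma$ and $Y=X_\tau$, with invariant measures $\mu$ and $\nu$. Suppose that $\varphi:Z^f\to Y$ is a conjugacy. Let $w(z)$ be the word of length $f(z)$ formed by the zeroth symbols of $\varphi(z,0),\varphi(z,1),\dots$, and put
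$$\Phi(z)=\cdots w(T^{-1}z)\,.\,w(z)\,w(Tz)\cdots\ \in Y.$$
Then $w$ is locally constant, $\Phi$ is continuous, and $\Phi(Tz)=T^{f(z)}\Phi(z)$.

\begin{definition}
For $m,n\ge0$ and $z\in Z$, let $\xi_{m,n}(z)$ be the word over $B$ that lists the letters of the cuts of level $n$ in $\Phi(\sigma^mz)$ lying in the interval $[0,R^mf(z))$.
\end{definition}

We extend each function $v:B\to\Z$ additively to words, and we write $\ell_n(b)=|\tau^n(b)|$.

\begin{lemma}\label{identities}
For all $m,n,a,b\ge0$ and all $v:B\to\Z$:
\begin{enumerate}
\item $R^a[v\circ\xi_{m,n}]=[v\circ\tau^b\circ\xi_{m+a,n+b}]$;
\item $R^m[f]=[\ell_n\circ\xi_{m,n}]$;
\item $\int|\xi_{m,n}|\,d\mu=\lambda_\sigma^m\lambda_\tau^{-n}\int f\,d\mu$;
\item $Z^{|\xi_{m,n}|}\cong Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h\in C(Y,\Z)$ let $\Phi^*h(z)=\sum_{0\le j<f(z)}h(T^j\Phi z)$. This operator maps coboundaries to coboundaries, and $\int\Phi^*h\,d\mu=\int f\,d\mu\int h\,d\nu$. Let $v^{(n)}$ be the function on $Y$ with $v^{(n)}(\tau^ny)=v(y_0)$ that vanishes off $\tau^nY$. By definition,
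$$v\circ\xi_{m,n}=R^m\Phi^*v^{(n)}.$$
Lemma \ref{tower}(1) shows that $v^{(n)}$ is cohomologous to $(v\circ\tau^b)^{(n+b)}$, which proves (1). Since $|\xi_{0,0}|=f$, (2) is a special case of (1). Integrating the displayed identity with $v\equiv1$ gives (3).

For (4), consider the conjugacy $(z,j)\mapsto T^j\Phi(\sigma^mz)$ from $Z^{R^mf}$ to $Y$. Exactly $|\xi_{m,n}(z)|$ of the floors over $z$ are sent into $\tau^nY$. So the first return map to $\tau^nY$, which is conjugate to $Y$, is conjugate to $Z^{|\xi_{m,n}|}$.
\end{proof}

The following bound drives both algorithms. No assumption is made on the radius of $f$ or of $\varphi$.

\begin{proposition}\label{bound}
Given $\sigma$, $\tau$ and an integer $K\ge1$, one can compute $N$ with the following property. If $Z^f\cong Y$ and $K^{-1}\le\int f\,d\mu\le K$, then $f$ is cohomologous to a function of radius at most $N$ with values in $\{0,\dots,N\}$.
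\end{proposition}
\begin{proof}
Let $C$ satisfy Lemma \ref{constants} for both substitutions. Let $n(m)$ be the integer with
$$\lambda_\sigma^m\le\lambda_\tau^{n(m)}<\lambda_\tau\lambda_\sigma^m,$$
and write $\xi_m=\xi_{m,n(m)}$. Fix an integer $s>2KC^2\lambda_\tau$ and put $\rho=s+1$. We claim that for all large $m$, the function $\xi_m$ has radius at most $\rho$ and its values have length at most $\rho$.

By unique ergodicity, for large $m$ and all $z$,
\begin{equation}\label{sums}
\frac{\lambda_\sigma^m}{2KC}\le R^mf(z)\le2KC\lambda_\sigma^m .
\end{equation}
Cuts of level $n(m)$ are at least $\lambda_\sigma^m/C$ apart, so $|\xi_m(z)|\le2KC^2+1\le\rho$.

Take $m$ so large that every word $\sigma^m(a)$ is longer than the radius of $w$. Then $z[-\rho,\rho]$ determines $w(T^i\sigma^mz)$ at all positions $i$ in the blocks $\sigma^m(z_{-s}),\dots,\sigma^m(z_s)$. It therefore determines $R^mf(z)$. By \eqref{sums} it also determines $\Phi(\sigma^mz)$ on $[0,R^mf(z))$ and on a margin of length at least
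$$\frac{s\lambda_\sigma^m}{2KC}>C\lambda_\tau^{n(m)}$$
on each side. By Lemma \ref{constants} it determines $\xi_m(z)$. This proves the claim.

Let $Q$ be the number of functions from $A^{2\rho+1}$ to words over $B$ of length at most $\rho$. By the claim there are $m$ and $1\le a\le Q$ with $\xi_m=\xi_{m+a}$. Call this function $\xi$, and put $b=n(m+a)-n(m)$. Lemma \ref{identities}(3) gives $\lambda_\sigma^a=\lambda_\tau^b$, and Lemma \ref{identities}(1) gives
\begin{equation}\label{periodic}
R^a[v\circ\xi]=[v\circ\tau^b\circ\xi]\qquad\text{for every }v:B\to\Z .
\end{equation}

We have no control over $m$, but \eqref{periodic} lets us reduce it. Write $m=ja+m_0$ with $0\le m_0<a$, and let $n_0=n(m_0)$. Since $\lambda_\sigma^a=\lambda_\tau^b$, we have $n(m)=n_0+jb$. Applying \eqref{periodic} $j$ times and then Lemma \ref{identities}(2), we get
$$R^{ja}[\ell_{n_0}\circ\xi]=[\ell_{n(m)}\circ\xi]=R^{ja+m_0}[f].$$
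As $R$ is invertible on $K^0(Z,T)$, the function $f$ is cohomologous to
$$f'=E^{m_0}(\ell_{n_0}\circ\xi)\ge0 .$$
By Lemma \ref{constants}, $f'$ has radius at most $(\rho+1)C\lambda_\sigma^{m_0}$ and is bounded by $\rho C\lambda_\tau^{n_0}$. So any integer $N\ge(\rho+1)C\lambda_\tau\lambda_\sigma^{Q}$ will do.
\end{proof}

\begin{theorem}\label{flowdec}
Given primitive aperiodic substitutions $\sigma$ and $\tau$, it is decidable whether $X_\sigma$ and $X_\tau$ are flow equivalent. It is also decidable whether their tiling spaces are homeomorphic.
\end{theorem}
\begin{proof}
Suppose the systems are flow equivalent. Then $Z^f\cong Y$ for some $f$, by Lemma \ref{tower}(3). By Lemma \ref{identities}(3) and (4), we may replace $f$ by a suitable $|\xi_{m,n}|$ and assume that $\lambda_\tau^{-1}\le\int f\,d\mu\le1$. Let $N$ be given by Proposition \ref{bound} for an integer $K\geq\lambda_\tau$. By Lemma \ref{tower}(2), we may then assume that $f$ has radius and values at most $N$.

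Thus the systems are flow equivalent if and only if $Z^f\cong Y$ for one of finitely many functions $f$, which we can list. Corollary \ref{towertest} tests each of them.

The tiling spaces are the suspension spaces, and the inverse of $X_\tau$ is conjugate to the subshift of the substitution obtained by reversing each word $\tau(b)$. So running the test twice decides whether they are homeomorphic.
\end{proof}

\subsection{Bounded speedups as towers}

Let $X=X_\theta$ for a substitution $\theta$ on $A$. After an effective change of $\theta$ that preserves the conjugacy class \cite{DHS}, we may assume that $\theta$ is \emph{proper}: all words $\theta(a)$ have the same first letter and the same last letter. Let $\mathcal P(n)$ be the Kakutani--Rokhlin partition with base $\theta^nX$ and one column of height $|\theta^n(a)|$ for each $a\in A$. These partitions generate the topology, and their bases shrink to a point \cite{DHS}.

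We recall three facts from \cite{AAO} about a bounded speedup $S=T^p$ of $X$. The function $p$ is continuous. Each $T$-orbit is a union of the same finite number $c$ of $S$-orbits, called the \emph{orbit number}. Finally, $p-c$ is a coboundary for $T$.

Our first task is to bound $c$. We do this by sharpening the word count used in \cite{AAO}.

\begin{lemma}\label{orbitbound}
Given $\tau$, one can compute $D$ such that every bounded speedup of $X$ conjugate to $X_\tau$ has orbit number at most $D+1$.
\end{lemma}
\begin{proof}
Let $P_\tau(n)$ be the number of words of length $n$ in $X_\tau$, and let $k$ be least with $\lambda_\tau^k\ge Cn$. Each such word starts within the first block of some $\tau^k(bb')$ and lies inside that word. Hence $P_\tau(n)\le Dn$ for any integer $D\ge|B|^2C^2\lambda_\tau$.

Let $\varphi$ be a conjugacy from $(X,S)$ to $X_\tau$. Then $S$ is uniquely ergodic. Its invariant measure is that of $T$, for which $p$ has integral $c$. So for large $n$ we have $\sum_{i<n}p(S^ix)\ge(c-\frac12)n$ for all $x$.

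There is $r$ such that $\varphi(x)[-r,r]$ determines the word $x[0,p(x))$. Thus $\varphi(x)[-r,n+r)$ determines the first $\lfloor(c-\frac12)n\rfloor$ symbols of $x$. An infinite subshift has more than $k$ words of length $k$, so $D(n+2r)\ge(c-\frac12)n$ for all large $n$.
\end{proof}

Fix $c$, put $I=\{1,\dots,c\}$, and let $q=\bigl((c!)^{|A|}\bigr)!$. Extend each map $\pi:A\to\operatorname{Sym}(I)$ to words by $\pi(a_1\cdots a_k)=\pi(a_k)\circ\dots\circ\pi(a_1)$. Let $X_\pi$ be the space $X\times I$ with the map
$$(x,l)\mapsto(Tx,\pi(x_0)l).$$
We identify $(x,l)$ with the sequence $(x_i,l_i)_{i\in\Z}$, where $l_0=l$ and $l_{i+1}=\pi(x_i)l_i$.

Suppose that $\pi\circ\theta^q=\pi$. Following \cite{AAO}, define a substitution $\sigma_\pi$ on $A\times I$ by letting $\sigma_\pi(a,l)$ be the word $\theta^q(a)$, labeled by the same rule starting from $l$. It acts on $X_\pi$ by $(x,l)\mapsto(\theta^qx,l)$. The words $\sigma_\pi^k(a,l)$ are exactly the labelings of the words $\theta^{kq}(a)$, so $\sigma_\pi$ generates $X_\pi$. In particular, $\sigma_\pi$ is primitive if and only if $X_\pi$ is minimal. It is then aperiodic, since $X_\pi$ factors onto $X$.

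\begin{definition}
A pair $(\pi,f)$ is \emph{admissible of degree $c$} if $\pi\circ\theta^q=\pi$, the substitution $\sigma_\pi$ is primitive, $f\in C(X_\pi,\Z)$ is nonnegative, and the function
$$\bar f(x)=\sum_{l\in I}f(x,l)$$
is cohomologous to $1$ on $X$.
\end{definition}

The map $f\mapsto\bar f$ sends coboundaries to coboundaries, so the last condition depends only on $[f]$. The invariant measure of $X_\pi$ is the product of that of $X$ with the uniform measure on $I$. So the condition also forces $f$ to have integral $1/c$.

\begin{lemma}\label{admissible}
Every bounded speedup of $X$ with orbit number $c$ is conjugate to $(X_\pi)^f$ for an admissible pair of degree $c$. Conversely, $(X_\pi)^f$ is a bounded speedup of $X$ for every admissible pair.
\end{lemma}
\begin{proof}
Let $S=T^p$ have orbit number $c$, and let $p\le M$. We use the labeling of floors from \cite{AAO}. For large $n$, the columns of $\mathcal P(n)$ are taller than $M$, and $p$ is constant on each floor and on each set $T^i\theta^nX$ with $|i|\le M$.

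Let $x\in\theta^nX$. Each of the $c$ orbits of $S$ inside the $T$-orbit of $x$ has a first point $T^jx$ with $j\ge0$. The heights $j_1<\dots<j_c$ of these points are the numbers $i+p(T^ix)\ge0$ with $-M\le i<0$. So they are less than $M$ and are the same for all $x$ and all large $n$.

Starting at height $j_l$ in column $a$, the map $S$ visits $g_n(a,l)\ge1$ floors of that column and then enters the next column at height $j_{\pi_n(a)l}$. Here $\pi_n(a)$ is a permutation, $\pi_{n+1}=\pi_n\circ\theta$, and
\begin{equation}\label{heights}
\sum_{l\in I}g_n(a,l)=|\theta^n(a)| .
\end{equation}
The map $((x,l),i)\mapsto S^iT^{j_l}\theta^nx$ is a conjugacy from $(X_{\pi_n})^{g_n}$ to $(X,S)$.

The sequence $\pi_n$ is eventually periodic with period dividing $q$. Take $n=kq$ large and put $\pi=\pi_n$. Then $\pi\circ\theta^q=\pi$, and $\sigma_\pi$ is primitive because $S$ is minimal. Let $f=E^kg_n$, where $E$ is the operator attached to $\sigma_\pi$. Then $(X_\pi)^f\cong(X,S)$. By \eqref{heights}, $\bar f$ is the return time on $\theta^nX$ and vanishes elsewhere. So $\bar f$ is cohomologous to $1$ by Lemma \ref{tower}(1).

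Conversely, let $(\pi,f)$ be admissible, with $\bar f=1+u-u\circ T$. Take $n=kq$ so large that each $f(\cdot,l)$ is constant on the floors of $\mathcal P(n)$, that $u$ is constant on $\theta^nX$, and that $g=R^kf$ is positive. Then $g$ depends only on $(x_0,l)$ and satisfies \eqref{heights}.

Divide the floors of column $a$ into $c$ sets, the $l$th of size $g(a,l)$. Let $S$ move each floor to the next higher floor of the same set. From the highest floor of set $l$, let $S$ jump to the lowest floor of set $\pi(a)l$ in the next column visited. Then $S$ is a homeomorphism with a bounded positive jump function, and $(X,S)\cong(X_\pi)^g\cong(X_\pi)^f$. This system is minimal because $X_\pi$ is.
\end{proof}

\subsection{The bounded speedup problem is decidable}

\begin{theorem}\label{speeddec}
Given primitive aperiodic substitutions $\theta$ and $\tau$, it is decidable whether $X_\tau$ is a bounded speedup of $X_\theta$.
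\end{theorem}
\begin{proof}
By Lemmas \ref{orbitbound} and \ref{admissible}, the answer is yes if and only if $X_\tau\cong(X_\pi)^f$ for an admissible pair of some degree $c\le D+1$. For each such $c$, list the finitely many $\pi$ for which $\pi\circ\theta^q=\pi$ and $\sigma_\pi$ is primitive. For each of these, let $N$ be given by Proposition \ref{bound} for $\sigma_\pi$, $\tau$ and $K=c$.

An admissible $f$ has integral $1/c$. Among nonnegative functions, both admissibility and the conjugacy class of the tower depend only on $[f]$. So it suffices to examine the finitely many nonzero $f\ge0$ with radius and values at most $N$. Corollary \ref{towertest} decides for each whether $(X_\pi)^f\cong X_\tau$.

It remains to decide whether $h=\bar f-1$ is a coboundary. Find $n$ such that $h$ is constant on the floors of $\mathcal P(n)$, and let $v\in\Z^A$ be the row of its sums along the columns. The sums for $\mathcal P(n+k)$ form the row $vM_\theta^k$, where $M_\theta$ is the incidence matrix of $\theta$. If this row vanishes, then $h$ is a coboundary by Lemma \ref{tower}(1). Conversely, if $h=u-u\circ T$, the row vanishes as soon as $u$ is constant on $\theta^{n+k}X$. The kernels of the powers of $M_\theta$ stabilize after $|A|$ steps, so $h$ is a coboundary if and only if $vM_\theta^{|A|}=0$.
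\end{proof}

\end{document}
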